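\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\ddim}{\mathsf{ddim}}
\newcommand{\dc}{\mathsf{dc}}
\newcommand{\near}{\mathsf{Near}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W}[1]}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}

\title{Computing Large Subsets of Low Doubling Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a finite metric space and a target $d$, how few points must be deleted so that the rest has doubling dimension at most $d$?
The best known algorithm deletes $1+\eps$ times the optimal number of points and leaves dimension $4d+O(1)$ [Gottlieb and Krauthgamer 2010].
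We show that no loss in the number of points is necessary, and we determine how much the dimension must grow for a constant-factor approximation.

Specifically, we give a deterministic polynomial-time algorithm that deletes \emph{at most the optimal number} of points and leaves dimension $O(d)$.
We also obtain a $(1+\eps)$-approximation with dimension $3d+O(1)$, and a $(2+\eps)$-approximation with dimension $2d+O(1)$.
All three algorithms allow weights.
The coefficient $2$ of $d$ is optimal, for any approximation ratio, unless $\FPT=\Wone$.
Under the same assumption, the folklore factor $2$ for approximating the doubling dimension itself cannot be improved.
\end{abstract}

\section{Introduction}

The doubling dimension \cite{Assouad,GKL} is a standard measure of the intrinsic dimension of a metric space.
When it is small, one has efficient algorithms for nearest neighbor search, spanners, distance oracles and network design \cite{KL,HM,Talwar}.
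The cost of these algorithms is typically at least exponential in the dimension, so even a constant factor in the dimension matters.

The doubling dimension is also fragile.
A set of $m$ equidistant points forces dimension $\Omega(\log m)$, however well behaved the remaining points are.
Gottlieb and Krauthgamer \cite{GK} therefore introduced the \emph{point removal problem}: delete as few outliers as possible so as to reach a prescribed dimension.
They showed that the problem has no multiplicative approximation unless the dimension is relaxed, and gave a bicriteria algorithm that relaxes both the dimension and the number of outliers.

This leaves two questions.
By what factor must the dimension be relaxed?
And once it is relaxed, is any loss in the number of outliers necessary?
The second question is most pressing when the low-dimensional part is a small fraction of the input, since a $(1+\eps)$-approximation may then delete everything.

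\subsection{Our contribution}

Let $(X,\rho)$ be a metric space with $n$ points, and let $B(x,r)=\{v\in X:\rho(x,v)\le r\}$.
The \emph{doubling constant} $\dc(S)$ of $S\subseteq X$ is the least positive integer $m$ such that, for all $x\in S$ and $r>0$, the set $B(x,r)\cap S$ is covered by at most $m$ balls of radius $r/2$ centered in $S$.
The \emph{doubling dimension} is $\ddim(S)=\log_2\dc(S)$.

An instance of the point removal problem consists of $(X,\rho)$, positive weights $w$ on $X$, and an integer $\lambda\ge1$.
Distances and weights are rationals given in binary.
We write $d=\log_2\lambda$ and
\[
\opt=\min\{w(X\setminus S): S\subseteq X,\ \dc(S)\le\lambda\}.
\]
An \emph{$(\alpha,D)$-approximation} is an algorithm that outputs some $S\subseteq X$ with $w(X\setminus S)\le\alpha\cdot\opt$ and $\ddim(S)\le D$.
For unit weights and fixed $\eps>0$, the algorithm of \cite{GK} is a $(1+\eps,4d+O(1))$-approximation.
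To our knowledge this has not been improved.

Our main algorithm loses nothing in the weight of the outliers.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that outputs $S\subseteq X$ with $w(X\setminus S)\le\opt$ and $\dc(S)\le 56\lambda^{13}$.
In particular, it is a $(1,13d+6)$-approximation.
\end{theorem}

Equivalently, we find a subset of dimension $O(d)$ that is at least as heavy as every subset of dimension at most $d$.
We are not aware of an earlier constant-factor approximation for this maximization problem with dimension $O(d)$.
If some loss is allowed, the dimension can be made much smaller.

\begin{theorem}\label{thm:local}
For every $\eps>0$ there are deterministic polynomial-time algorithms that output $S\subseteq X$ with the following guarantees.
\begin{description}
\item{(1)} $w(X\setminus S)\le(1+\eps)\opt$ and $\ddim(S)\le 3d+\log_2(1+1/\eps)$.
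\item{(2)} $w(X\setminus S)\le(2+\eps)\opt$ and $\ddim(S)\le 2d+\log_2(1+1/\eps)$.
\end{description}
\end{theorem}

The coefficient of $d$ in part (2) is best possible.

\begin{theorem}\label{thm:hard}
Assume $\FPT\ne\Wone$.
Fix $\beta\in[1,2)$, $C\ge1$ and $\delta\in(0,1)$.
For no computable $f$ is there an algorithm with running time $f(\lambda)n^{O(1)}$ that, given $(X,\rho)$ and $\lambda$, distinguishes between the following cases.
\begin{description}
\item{(1)} $\dc(X)\le\lambda$.
\item{(2)} Every $S\subseteq X$ with $|X\setminus S|\le n^{1-\delta}$ has $\dc(S)>C\lambda^\beta$.
\end{description}
This holds even if all distances have $O(\log n)$ bits.
\end{theorem}

An $(\alpha,\beta d+\log_2C)$-approximation must output $X$ in case (1), where $\opt=0$, and cannot output $X$ in case (2).
So, under this assumption, none runs in polynomial time, even if $\alpha$ grows with $n$.
Hence for every constant $\alpha>2$, the least $\beta$ that admits a polynomial-time $(\alpha,\beta d+O(1))$-approximation is exactly $2$.
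We do not determine the threshold for smaller $\alpha$.
Our results place it in $[2,3]$ for $1<\alpha\le2$, and in $[2,13]$ for $\alpha=1$.

\subsection{Related work}

\textbf{Computing the doubling dimension.}
Exact computation is NP-hard \cite{GK}.
Computing a maximal separated set in every ball gives a folklore $2$-approximation, and Har-Peled and Mendel \cite{HM} obtain a constant factor in expected time $2^{O(\ddim(X))}n\log n$.
Theorem~\ref{thm:hard} shows that the factor $2$ is optimal.
NP-hardness of this gap is unlikely, because the dimension has a quasi-polynomial-time approximation scheme (Proposition~\ref{prop:qptas}).

\medskip
\textbf{Nearly doubling spaces.}
The algorithm of \cite{GK} repeatedly finds and deletes a large, nearly equidistant set of points.
Theorem~\ref{thm:local}(1) is a weighted form of that scheme with a sharper count.
The same paper gives near-linear-time versions with larger dimension bounds, whereas we do not optimize running times.
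Gottlieb, Kontorovich and Krauthgamer \cite{GKK} give an LP-based bicriteria algorithm for a different problem, in which points are moved to a set of low dimension and one pays for the distance moved.

\medskip
\textbf{Outliers in other settings.}
Deleting few points so that the rest embeds into a prescribed host has been studied for Euclidean spaces, ultrametrics and trees; see for example \cite{SWW,CFST}.

\medskip
\textbf{Techniques.}
We use several known ideas.
Net hierarchies appear in \cite{KL,HM}.
Building a tree by greedy clustering in order of LP value is as in Chakrabarty, Goyal and Krishnaswamy \cite{CGK}.
Sampling each node of a tree according to the ratio of its value to its parent's is due to Garg, Konjevod and Ravi \cite{GKR}.
Our potential function is a pessimistic estimator \cite{Raghavan} for sampling followed by alteration, in the spirit of Srinivasan \cite{Srinivasan}.
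Theorem~\ref{thm:local} uses the local ratio method \cite{BE}.
Our hard instances are shaped like the known example of a space with a subset of almost twice its dimension \cite{MMS}, and their hardness comes from parameterized Set Cover \cite{KLM,Lin}.

\subsection{High-level overview of the algorithm}

We outline the proof of Theorem~\ref{thm:main}.
The obstruction to low doubling dimension is a ball that contains many well-separated points.
Deleting an obstruction is nearly optimal, since most of its points are outliers.
It is not exactly optimal, since a few of them are not, and we do not know which.

\medskip
\textbf{A relaxation.}
For each ball $B$, a variable $z(B)$ indicates whether the solution meets $B$.
A solution meets few separated small balls inside $B$, and it meets none if it misses $B$.
So the total value of these small balls is at most $\lambda^{O(1)}z(B)$.
The factor $z(B)$ is what allows us to round one scale conditionally on the larger ones.

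\medskip
\textbf{Contracting to a tree.}
We cluster the points around nets of increasing radius, and give each cluster a value derived from $z$.
Sampling the resulting tree from the top down keeps every point with at least its LP value, and gives every sampled node few sampled children in expectation.
This does not yet bound the dimension, because nodes from many different branches can be close to each other.

\medskip
\textbf{Paying for crowded balls.}
We must therefore discard points whose neighborhood is crowded at some scale.
A constant probability of loss at every scale would be fatal, as the number of scales is unbounded.
We observe that nodes whose value is comparable to that of their grandparent cannot form a crowd by themselves.
So a point needs to be tested only near the scales at which the value along its path drops.
At each drop the sampling probability is below $1/2$, and we can afford to double it.
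The gain from doubling exceeds the loss from the tests.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:main} states three technical lemmas and derives Theorem~\ref{thm:main} from them.
They are proved in Sections~\ref{sec:lp}, \ref{sec:hierarchy} and~\ref{sec:round}.
Section~\ref{sec:local} proves Theorem~\ref{thm:local}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Covers and separated sets}

A set is \emph{$r$-separated} if all distances between its distinct points are greater than $r$.
A ball of radius $r/2$ contains at most one point of an $r$-separated set.
A maximal $r$-separated subset $W$ of a set $A$ can be computed greedily, and the balls of radius $r$ centered in $W$ cover $A$.

\begin{lemma}\label{lem:cover}
Let $\dc(S)\le\lambda$, let $r>0$, and let $h\ge0$ be an integer.
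Suppose that $A\subseteq S$ either lies in $B(x,r)$ for some $x\in S$, or has diameter at most $r$.
Then $A$ is covered by at most $\lambda^h$ balls of radius $r/2^h$ centered in $S$.
\end{lemma}

\begin{proof}
In the first case apply the definition $h$ times.
In the second case $A$ is empty, or it lies in $B(x,r)$ for any $x\in A$.
\end{proof}

To bound $\dc(S)$ it suffices to consider the balls $B(x,r)$ with $r=\rho(x,x')$ for distinct $x,x'\in S$.
Indeed, any other ball meets $S$ in a single point, or in the same set as such a ball of smaller radius.

\subsection{Set Cover}

An instance of Set Cover is a nonempty universe $U$ with a nonempty family $\calF$ of subsets of $U$.
Let $\tau(U,\calF)$ be the least number of sets that cover $U$.
The greedy algorithm approximates $\tau$ within a factor of $1+\ln|U|$ \cite{Chvatal}.
We use the following case of a theorem of Lin \cite{Lin}, which strengthens a result of Karthik, Laekhanukit and Manurangsi \cite{KLM}.

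\begin{theorem}[Lin \cite{Lin}]\label{thm:lin}
Assume $\FPT\ne\Wone$.
For no computable $f$ is there an algorithm with running time $f(k)N^{O(1)}$ that, given $k$ and a Set Cover instance with $N=|U|+|\calF|$, distinguishes $\tau(U,\calF)\le k$ from $\tau(U,\calF)>(\log N)^{1/k}$.
\end{theorem}

\section{The Main Algorithm}\label{sec:main}

If $\lambda\ge n$ we output $X$, so assume that $1\le\lambda<n$.
Rescale $\rho$ so that the minimum distance is $4$.
Set
\[
s_i=64^i\qquad(i\ge0),
\]
and let $T$ be the least integer with $s_{T-2}\ge\diam(X)$.
Then $T\ge3$, and $T$ is polynomial in the input size.
This notation is in force through Section~\ref{sec:round}.

\subsection{Technical ingredients used by the main algorithm}

\textbf{The relaxation.}
Let $\calB$ be the family of all sets $B(x,r)$ with $x\in X$ and $r\ge0$.
It has at most $n^2$ members.
For a function $z$ on $\calB$ we abbreviate $z(B(x,r))$ to $z(x,r)$.
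Note that $B(x,s_0)=\{x\}$.

\begin{definition}[Fractional solution]
A \emph{fractional solution} is a function $z:\calB\to[0,1]$ with the following properties.
\begin{description}
\item{(F1)} If $B\subseteq B'$, then $z(B)\le z(B')$.
\item{(F2)} Let $B\in\calB$, and let $0\le j\le T$ and $h\ge0$ be integers with $\diam(B)\le 2^{h}s_j/2$.
If $W$ is $3s_j$-separated and $B(u,s_j)\subseteq B$ for all $u\in W$, then
\[
\sum_{u\in W}z(u,s_j)\le\lambda^hz(B).
\]
\end{description}
Its \emph{value} is $\sum_{x\in X}w(x)z(x,s_0)$.
\end{definition}

\begin{lemma}[Relaxation]\label{lem:lp}
A fractional solution of value at least $w(X)-\opt$ can be computed in polynomial time.
\end{lemma}

\medskip
\textbf{The hierarchy.}
We consider rooted trees whose nodes have levels in $\{0,\dots,T\}$.
The root has level $T$, and every other node $u$ has a parent $\pi(u)$ one level above it.
Every node is located at a point of $X$, and expressions such as $\rho(u,u')$ and $B(u,r)$ refer to these locations.
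The nodes of level $0$ have distinct locations, and we identify them with a subset $X_0\subseteq X$.
A node counts as its own ancestor and descendant.

For $x\in X_0$ let $x_i$ be its ancestor of level $i$, and let $P(x)=\{x_0,\dots,x_{T-1}\}$.
For a node $u$ of level $i\le T-2$, let $\near(u)$ be the set of nodes of level $i$ at distance at most $1800s_i$ from $u$.

\begin{definition}[$b$-Hierarchy]
Let $b\ge1$.
A \emph{$b$-hierarchy} is a tree as above, with a number $q(u)\in(0,1]$ for each non-root node, such that the following hold.
\begin{description}
\item{(H1)} There is exactly one node of level $T-2$, and $\rho(x,x_i)\le3.5s_i$ for all $x\in X_0$ and all $i$.
\item{(H2)} For every node $u$, we have $\sum_{u':\pi(u')=u}q(u')\le b$.
\item{(H3)} For every node $u$ of level at most $T-2$, we have $\sum_{u'\in\near(u)}q(u')\,q(\pi(u'))\le b$.
\end{description}
Its \emph{value} is $\sum_{x\in X_0}w(x)\prod_{a\in P(x)}q(a)$.
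\end{definition}

\begin{lemma}[Building a hierarchy]\label{lem:hierarchy}
Given a fractional solution of value $V>0$, one can compute in polynomial time a $2\lambda^{13}$-hierarchy of value at least $V$.
\end{lemma}

\medskip
\textbf{Rounding.}
The last ingredient turns a hierarchy into a set of points without losing any value.

\begin{lemma}[Lossless rounding]\label{lem:round}
Given a $b$-hierarchy of value $V$, one can compute deterministically in polynomial time a set $S\subseteq X$ with $w(S)\ge V$ and $\dc(S)\le28b$.
\end{lemma}

\subsection{The algorithm}

\begin{description}
\item[Step 1: Relaxation.] Compute a fractional solution using Lemma~\ref{lem:lp}.
\item[Step 2: Clustering.] Convert it into a $2\lambda^{13}$-hierarchy using Lemma~\ref{lem:hierarchy}.
\item[Step 3: Rounding.] Output the set $S$ given by Lemma~\ref{lem:round}.
\end{description}

\subsection{Analysis of the main algorithm}

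\begin{proof}[Proof of Theorem~\ref{thm:main}]
A single point has doubling constant $1$, so $w(X)-\opt>0$ and Step~2 applies.
The three lemmas give $w(S)\ge w(X)-\opt$ and $\dc(S)\le56\lambda^{13}$.
Finally, $\log_256<6$.
\end{proof}

\section{The Relaxation}\label{sec:lp}

Condition (F2) consists of exponentially many inequalities.
We enforce them all by asking for fractional covers.

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
For $B\in\calB$ and $0\le j\le T$, let $h(B,j)$ be the least integer $h\ge0$ with $\diam(B)\le2^hs_j/2$.
Consider the following linear program, with variables $z(B)\in[0,1]$ and $c_{B,j}(p)\ge0$ for $p\in X$.
Maximize $\sum_xw(x)z(x,s_0)$ subject to
\begin{align}
z(B)&\le z(B') &&\text{whenever }B\subseteq B',\label{eq:lp1}\\
\sum_{p\in X}c_{B,j}(p)&\le\lambda^{h(B,j)}z(B) &&\text{for all }B,j,\label{eq:lp2}\\
z(u,s_j)&\le\sum_{p\in B(u,3s_j/2)}c_{B,j}(p) &&\text{whenever }B(u,s_j)\subseteq B.\label{eq:lp3}
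\end{align}
Since $h(B,j)=O(T)$, the program has polynomial size and can be solved in polynomial time.

Let $S^*$ be an optimal set.
Put $z(B)=1$ if $B$ meets $S^*$, and $z(B)=0$ otherwise.
By Lemma~\ref{lem:cover}, the set $B\cap S^*$ is covered by at most $\lambda^{h(B,j)}z(B)$ balls of radius $s_j/2$.
Let $c_{B,j}$ be the indicator of their centers.
Then \eqref{eq:lp1} and \eqref{eq:lp2} hold.
If $B(u,s_j)\subseteq B$ contains a point of $S^*$, then that point is within $s_j/2$ of one of the centers, which gives \eqref{eq:lp3}.
So the optimum of the program is at least $w(S^*)=w(X)-\opt$.

It remains to check that every feasible $z$ is a fractional solution.
Condition (F1) is \eqref{eq:lp1}.
In the setting of (F2), the balls $B(u,3s_j/2)$ with $u\in W$ are disjoint.
Summing \eqref{eq:lp3} over $W$, and then using \eqref{eq:lp2} and $h(B,j)\le h$, gives the required inequality.
\end{proof}

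\section{Building the Hierarchy}\label{sec:hierarchy}

Fix a fractional solution $z$ of value $V>0$, and let $b=2\lambda^{13}$.

\subsection{The algorithm}

\begin{description}
\item[Step 1: Nets.]
Let $N_0=X$.
For $i=1,\dots,T$, scan the points $u\in N_{i-1}$ in non-increasing order of $z(u,s_i)$.
If a point already placed in $N_i$ is within distance $3s_i$ of $u$, assign $u$ to one such point.
Otherwise place $u$ in $N_i$ and assign it to itself.
The nodes of level $i$ are copies of the points of $N_i$, and the assignments define the parents.

\item[Step 2: Values.]
For a node $u$ of level $i$ define, from the bottom up,
\[
Z(u)=\max\Bigl\{z(u,s_i),\ \frac1b\sum_{u':\pi(u')=u}Z(u')\Bigr\}.
\]
At level $0$ the sum is empty, so $Z(x)=z(x,s_0)$.

\item[Step 3: Ratios.]
Delete all nodes with $Z(u)=0$.
For each remaining non-root node put $q(u)=Z(u)/Z(\pi(u))$.
\end{description}

\subsection{Analysis}

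Until Step~3 is discussed, we work with the full tree built in Step~1.
Each $N_i$ is $3s_i$-separated, including $N_0$.
In particular, $N_i$ is a single point for $i\ge T-2$.
By the order of the scan, every node $u$ of level $i<T$ satisfies
\begin{equation}\label{eq:parent}
\rho(u,\pi(u))\le3s_{i+1}
\qquad\text{and}\qquad
z(u,s_{i+1})\le z(\pi(u),s_{i+1})\le Z(\pi(u)).
\end{equation}
If $u'$ is a descendant of level $j$ of a node $u$ of level $i$, then
\begin{equation}\label{eq:radius}
\rho(u,u')+s_j\le3\sum_{l=j}^{i}s_l<3.5s_i,
\qquad\text{so}\qquad B(u',s_j)\subseteq B(u,3.5s_i).
\end{equation}
Let $\sigma_t(u)$ be the sum of $z(u',s_{i-t})$ over the descendants $u'$ of $u$ of level $i-t$.
Bounding each maximum in Step~2 by a sum, we get by induction on $i$ that
\begin{equation}\label{eq:unroll}
\frac1b\sum_{u':\pi(u')=u}Z(u')\le\sum_{t=1}^ib^{-t}\sigma_t(u)
\qquad\text{and}\qquad
Z(u)\le\sum_{t=0}^ib^{-t}\sigma_t(u).
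\end{equation}

The second term in the definition of $Z$ is there to ensure (H2).
We first check that it does not destroy monotonicity.

\begin{lemma}\label{lem:monotone}
Every node $u$ of level $i$ satisfies $Z(u)\le z(u,3.5s_i)\le1$.
If $i<T$, then $Z(u)\le Z(\pi(u))$.
\end{lemma}

\begin{proof}
The ball $B(u,3.5s_i)$ has diameter at most $8s_i=2^{4+6t}s_{i-t}/2$.
By \eqref{eq:radius} and (F2), we have $\sigma_t(u)\le\lambda^{4+6t}z(u,3.5s_i)$.
For $t\ge1$,
\[
b^{-t}\lambda^{4+6t}=2^{-t}\lambda^{4-7t}\le2^{-t}.
\]
So by \eqref{eq:unroll}, the second term in the definition of $Z(u)$ is at most $z(u,3.5s_i)$.
By (F1) so is the first.
For $i<T$, (F1) and \eqref{eq:parent} now give $Z(u)\le z(u,s_{i+1})\le Z(\pi(u))$.
\end{proof}

Next we compare the nodes near a given node with their grandparents, which may all be different.

\begin{lemma}\label{lem:near}
Let $u$ be a node of level $i\le T-2$, and let $B=B(u,1900s_i)$.
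Then
\[
\sum_{u'\in\near(u)}Z(u')\le b\cdot z(B),
\]
and $Z(\pi(\pi(u')))\ge z(B)$ for every $u'\in\near(u)$.
\end{lemma}

\begin{proof}
Fix $0\le t\le i$.
The descendants of level $i-t$ of the nodes in $\near(u)$ are distinct members of $N_{i-t}$.
By \eqref{eq:radius}, their balls of radius $s_{i-t}$ lie in $B$.
Moreover, $\diam(B)\le4096s_i=2^{13+6t}s_{i-t}/2$.
Thus (F2) gives $\sum_{u'\in\near(u)}\sigma_t(u')\le\lambda^{13+6t}z(B)$.
By \eqref{eq:unroll},
\[
\sum_{u'\in\near(u)}Z(u')\le\sum_{t=0}^ib^{-t}\lambda^{13+6t}z(B)\le\lambda^{13}z(B)\sum_{t\ge0}2^{-t}=b\cdot z(B).
\]

Now let $u'\in\near(u)$.
Every point of $B$ is at distance at most
\[
1900s_i+1800s_i+3s_{i+1}=3892s_i<s_{i+2}
\]
from $\pi(u')$.
By (F1), and by \eqref{eq:parent} applied to $\pi(u')$, we get $z(B)\le z(\pi(u'),s_{i+2})\le Z(\pi(\pi(u')))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hierarchy}]
By Lemma~\ref{lem:monotone}, the nodes that survive Step~3 are closed under taking ancestors, and $q(u)\in(0,1]$.
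The set $X_0$ consists of the points with $z(x,s_0)>0$, and it is nonempty because $V>0$.
So the unique node of level $T-2$ survives, and (H1) follows from \eqref{eq:radius}.

Property (H2) is immediate from the definition of $Z$.
For (H3), let $u$ be a surviving node of level at most $T-2$, and let $B$ be as in Lemma~\ref{lem:near}.
That lemma gives $z(B)\ge Z(u)/b>0$.
Summing over the surviving $u'\in\near(u)$, it also gives
\[
\sum_{u'}q(u')q(\pi(u'))=\sum_{u'}\frac{Z(u')}{Z(\pi(\pi(u')))}\le\frac1{z(B)}\sum_{u'}Z(u')\le b.
\]
Finally, for $x\in X_0$ the product $\prod_{a\in P(x)}q(a)$ telescopes to $Z(x)/Z(x_T)$.
This is at least $z(x,s_0)$, since $Z(x_T)\le1$.
So the value of the hierarchy is at least $V$.
All steps take polynomial time.
\end{proof}

\section{Lossless Rounding}\label{sec:round}

Fix a $b$-hierarchy of value $V$.
Call a non-root node $u$ \emph{light} if $q(u)<1/2$.
Call a node $u$ of level at most $T-2$ \emph{critical} if $u$ or $\pi(u)$ is light.
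For $x\in X_0$ let
\[
I(x)=\{i\le T-2: x_i\text{ is critical}\}.
\]
Let $p$ be a vector with one coordinate $p_a\in[0,1]$ for each non-root node $a$.
For $x\in X_0$ and $i\in I(x)$ define
\begin{align*}
L_{x,i}(p)&=\sum_{u\in\near(x_i)}\ \prod_{a\in\{u,\pi(u)\}\setminus P(x)}p_a,\\
\Phi_x(p)&=\prod_{a\in P(x)}p_a\cdot\prod_{i\in I(x)}\max\Bigl\{0,\ 1-\frac{L_{x,i}(p)}{28b}\Bigr\}.
\end{align*}
Empty products equal $1$.
Let $\Phi(p)=\sum_{x\in X_0}w(x)\Phi_x(p)$.

To interpret these quantities, mark each node $a$ independently with probability $p_a$, and condition on all of $P(x)$ being marked.
Then $L_{x,i}(p)$ is the expected number of nodes near $x_i$ that are marked together with their parents.

\subsection{The algorithm}

\begin{description}
\item[Step 1.] Start with the vector $p^\circ$ given by $p^\circ_a=\min\{1,2q(a)\}$.
\item[Step 2.] Process the coordinates one at a time.
Replace each by $0$ or $1$, whichever gives the larger value of $\Phi$.
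Let $p^*$ be the final vector.
\item[Step 3.] Output $S=\{x\in X_0:\Phi_x(p^*)>0\}$.
\end{description}

\subsection{Analysis}

\begin{lemma}\label{lem:initial}
We have $\Phi(p^\circ)\ge V$.
\end{lemma}

\begin{proof}
Fix $x\in X_0$ and $i\in I(x)$, and split the terms of $L_{x,i}(p^\circ)$ into three groups.
The node $u=x_i$ contributes $1$.
Every other child $u$ of $x_{i+1}$ contributes at most $2q(u)$, and these contributions add up to at most $2b$ by (H2).
For each remaining $u$, neither $u$ nor $\pi(u)$ is in $P(x)$.
Such a node contributes at most $4q(u)q(\pi(u))$, for a total of at most $4b$ by (H3).
Hence $L_{x,i}(p^\circ)\le1+6b\le7b$, and the corresponding factor of $\Phi_x(p^\circ)$ is at least $3/4$.

Let $\ell$ be the number of light nodes in $P(x)$.
Each of them makes at most two nodes of $P(x)$ critical, so $|I(x)|\le2\ell$.
We have $p^\circ_a=2q(a)$ if $a$ is light, and $p^\circ_a=1\ge q(a)$ otherwise.
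Therefore
\[
\Phi_x(p^\circ)\ge2^\ell\Bigl(\frac34\Bigr)^{2\ell}\prod_{a\in P(x)}q(a)=\Bigl(\frac98\Bigr)^\ell\prod_{a\in P(x)}q(a)\ge\prod_{a\in P(x)}q(a).
\]
Multiplying by $w(x)$ and summing over $X_0$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:convex}
The function $\Phi$ is convex in each coordinate when the others are fixed.
\end{lemma}

\begin{proof}
It suffices to consider one function $\Phi_x$ and one coordinate $p_a$.
If $a\in P(x)$, then $p_a$ occurs in no $L_{x,i}$, and $\Phi_x$ is linear in $p_a$.

Suppose that $a\notin P(x)$.
The first product in $\Phi_x$ is then a non-negative constant.
Each $L_{x,i}$ is affine and non-decreasing in $p_a$.
So each factor of the second product is non-negative, non-increasing and convex in $p_a$.
These three properties are preserved under products.
To see this for convexity, let $f,g$ be two such functions, let $\theta\in[0,1]$, and let $m=\theta s+(1-\theta)t$.
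Then
\begin{align*}
f(m)g(m)&\le\bigl(\theta f(s)+(1-\theta)f(t)\bigr)\bigl(\theta g(s)+(1-\theta)g(t)\bigr)\\
&=\theta f(s)g(s)+(1-\theta)f(t)g(t)-\theta(1-\theta)\bigl(f(s)-f(t)\bigr)\bigl(g(s)-g(t)\bigr),
\end{align*}
and the subtracted term is non-negative because $f$ and $g$ are both non-increasing.
\end{proof}

\begin{lemma}\label{lem:doubling}
The output satisfies $\dc(S)\le28b$.
\end{lemma}

\begin{proof}
Fix $x\in S$ and $r>0$.
If $r<14s_1$, let $i=0$.
Otherwise let $i$ be the largest index in $\{1,\dots,T-2\}$ with $14s_i\le r$.
Let
\[
A=\{v_i: v\in S\cap B(x,r)\}.
\]
Group the points of $S\cap B(x,r)$ by their ancestor in $A$.
If $i=0$, each group is a single point.
Otherwise each group has diameter at most $7s_i\le r/2$, by (H1).
In both cases a group is covered by the ball of radius $r/2$ around any of its members.
So it suffices to prove that $|A|\le28b$.

If $i=T-2$, then $|A|=1$.
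Otherwise $r<14s_{i+1}=896s_i$.
By (H1), any two nodes of $A$ are then at distance at most $2r+7s_i<1800s_i$.
Thus $A\subseteq\near(u)$ for every $u\in A$.

If no node of $A$ is critical, then $q(u)q(\pi(u))\ge1/4$ for all $u\in A$, and (H3) gives $|A|\le4b$.

Otherwise there is some $v\in S\cap B(x,r)$ with $i\in I(v)$.
Since $\Phi_v(p^*)>0$, we have $L_{v,i}(p^*)<28b$.
Every $u\in A$ is an ancestor of a point of $S$, so $p^*_u=p^*_{\pi(u)}=1$.
Since $A\subseteq\near(v_i)$, each node of $A$ contributes $1$ to $L_{v,i}(p^*)$.
Hence $|A|<28b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
A convex function on $[0,1]$ attains its maximum at an endpoint.
So by Lemma~\ref{lem:convex}, Step~2 never decreases $\Phi$.
Since $0\le\Phi_x\le1$, Lemma~\ref{lem:initial} gives
\[
w(S)\ge\Phi(p^*)\ge\Phi(p^\circ)\ge V.
\]
The bound on $\dc(S)$ is Lemma~\ref{lem:doubling}.
The tree has at most $n(T+1)$ nodes, and every coordinate $p_a$ stays in $\{p_a^\circ,0,1\}$.
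Hence $\Phi$ is evaluated polynomially many times, each time exactly and in polynomial time.
\end{proof}

\section{Trading Outliers for Dimension}\label{sec:local}

This section proves Theorem~\ref{thm:local}.
A ball whose center belongs to a feasible set is easier to cover than an arbitrary ball.
Part (2) exploits this by charging the center of an obstruction as well as its members.

Let $m=\lambda^3$ for part (1) and $m=\lambda^2$ for part (2), and let $t=\lceil(1+1/\eps)m\rceil$.
An \emph{obstruction} is a triple $(x,r,W)$, where $x\in X$, $r>0$, and $W$ is an $(r/2)$-separated subset of $B(x,r)$ of size $t$.
Its \emph{charge} is the function on $X$ given by
\[
\chi=\mathbf 1_W\quad\text{in part (1)},
\qquad
\chi=\mathbf 1_W+(t-m)\mathbf 1_{\{x\}}\quad\text{in part (2)}.
\]
We write $\chi(A)=\sum_{v\in A}\chi(v)$.

\subsection{The algorithm}

Start with $Y=X$ and residual weights $w'=w$, and repeat the following steps.

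\begin{description}
\item[Step 1.]
For all distinct $x,x'\in Y$, let $r=\rho(x,x')$ and compute a maximal $(r/2)$-separated subset of $B(x,r)\cap Y$.
If all these sets have fewer than $t$ points, output $S=Y$ and stop.
\item[Step 2.]
Otherwise take $t$ points of one such set.
They give an obstruction whose charge $\chi$ is supported on $Y$.
Replace $w'$ by $w'-\gamma\chi$, where $\gamma>0$ is as large as possible subject to the result being non-negative.
\item[Step 3.]
Remove from $Y$ all points of residual weight $0$.
\end{description}

\subsection{Analysis}

Let $\alpha=1+\eps$ in part (1) and $\alpha=2+\eps$ in part (2).

\begin{lemma}\label{lem:charge}
If $\dc(S^*)\le\lambda$, then the charge $\chi$ of every obstruction satisfies $\chi(X)\le\alpha\cdot\chi(X\setminus S^*)$.
\end{lemma}

\begin{proof}
We first show that $\chi(X\setminus S^*)\ge t-m$.
In part (1), the set $W\cap S^*$ has diameter at most $2r$.
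By Lemma~\ref{lem:cover} it is covered by $\lambda^3$ balls of radius $r/4$.
Each of them contains at most one point of $W$, so $|W\setminus S^*|\ge t-m$.

In part (2), if $x\notin S^*$, then $x$ alone has charge at least $t-m$.
If $x\in S^*$, then Lemma~\ref{lem:cover} covers $B(x,r)\cap S^*$ by $\lambda^2$ balls of radius $r/4$, and again $|W\setminus S^*|\ge t-m$.

Since $t-m\ge m/\eps$, we have $t\le(1+\eps)(t-m)$.
The lemma follows, because $\chi(X)=t$ in part (1) and $\chi(X)=t+(t-m)$ in part (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Every iteration but the last removes a point, so there are at most $n+1$ iterations.
Each multiplies the common denominator of the residual weights by an integer that is at most $t$.
So the running time is polynomial.

At termination, the sets computed in Step~1 are the centers of covers by balls of half the radius.
Hence $\dc(S)\le t-1<(1+1/\eps)m$, which is the claimed bound on the dimension.

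Let $\gamma_j$ and $\chi_j$ be the multiplier and the charge in iteration $j$, and let $S^*$ be optimal.
We have $\sum_j\gamma_j\chi_j\le w$ pointwise, with equality on $X\setminus S$.
By Lemma~\ref{lem:charge},
\[
w(X\setminus S)\le\sum_j\gamma_j\chi_j(X)\le\alpha\sum_j\gamma_j\chi_j(X\setminus S^*)\le\alpha\cdot w(X\setminus S^*)=\alpha\cdot\opt.\qedhere
\]
\end{proof}

\section{The Dimension Must Double}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}.
Fix $\beta$, $C$ and $\delta$ as in its statement, and fix a positive integer $g$ with $g(2-\beta)>\beta+\log_2C$.
Given a Set Cover instance $(U,\calF)$ and an integer $k\ge2$, put
\[
L=k^g,\qquad\lambda=kL.
\]
Then $L^2/\lambda^\beta=k^{g(2-\beta)-\beta}>k^{\log_2C}\ge C$, that is,
\begin{equation}\label{eq:gap}
L^2>C\lambda^\beta.
\end{equation}

\subsection{The construction}

Let $n_0=L^2(|U|+|\calF|)$ and $\mu=n_0^{\lceil1/\delta\rceil}$.
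The space $X$ consists of $L$ \emph{groups}, and each group consists of $L+1$ \emph{cells}.
One of these is the \emph{set cell}, which has a point for each $F\in\calF$.
The other $L$ are \emph{element cells}, each of which has $\mu$ copies of every element of $U$.
The number of points is $n\le\mu n_0$.
Since $\mu^\delta\ge n_0>1$, we have
\begin{equation}\label{eq:copies}
n^{1-\delta}\le\mu\cdot\mu^{-\delta}n_0^{1-\delta}<\mu.
\end{equation}

Let $\eta=1/(2n)$, and number the points of each cell by consecutive integers.
Define the distances as follows.
\begin{itemize}
\item Points numbered $i$ and $j$ in the same cell are at distance $\eta|i-j|$, which is less than $1/2$.
\item Points in different cells of the same group are at distance $1$ if one represents a set $F$ and the other is a copy of an element of $F$.
Otherwise they are at distance $1+\eta$.
\item Points in different groups are at distance $2$.
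\end{itemize}

\subsection{Analysis}

\begin{lemma}\label{lem:metric}
These distances form a metric.
\end{lemma}

\begin{proof}
Consider three distinct points.
If they meet more than one group, then at least two of their distances equal $2$, which is the largest distance.
So suppose that they lie in one group.
If they lie in three different cells, all three distances are in $[1,2]$.
If they lie in one cell, they are isometric to points of a line.
Otherwise one distance is in $[\eta,1/2)$ and the other two are in $\{1,1+\eta\}$.
The triangle inequality holds in every case.
\end{proof}

\begin{lemma}\label{lem:yes}
If $\tau(U,\calF)\le k$, then $\dc(X)\le\lambda$.
\end{lemma}

\begin{proof}
Consider a ball $B(x,r)$.

Suppose that $r\ge2$.
In each group take the at most $k$ points that represent a minimum cover of $U$.
The balls of radius $1\le r/2$ around them cover the element cells of the group, and any one of them covers the set cell.
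So $kL$ balls suffice.

If $1\le r<2$, then $B(x,r)$ lies in one group.
Each of its cells has diameter less than $1/2\le r/2$, so $L+1$ balls suffice.

If $r<1$, then $B(x,r)$ lies in one cell, and is isometric to a subset of an interval of length $2r$.
It splits into at most four sets of diameter at most $r/2$, so four balls suffice.

Since $k,L\ge2$, we have $\max\{kL,L+1,4\}=\lambda$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\tau(U,\calF)>L$, then $\dc(S)\ge L^2$ for every $S\subseteq X$ with $|X\setminus S|<\mu$.
\end{lemma}

\begin{proof}
In every element cell, $S$ contains a copy of every element of $U$.
Also, $S\subseteq B(x,2)$ for any $x\in S$.
Consider a cover of $S$ by balls of radius $1$.
Each ball meets only the group of its center.

Suppose that some group contains fewer than $L$ centers.
Then one of its element cells contains no center.
This cell is at distance more than $1$ from all other element cells, so its points in $S$ are covered by centers in the set cell of the group.
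These centers represent fewer than $L$ sets that cover $U$, a contradiction.
So each of the $L$ groups contains at least $L$ centers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that there is such an algorithm.
We use it to solve the problem of Theorem~\ref{thm:lin}.
The case $k=1$ can be solved directly, so let $k\ge2$.
If $(\log N)^{1/k}<L=k^g$, then $N$ is bounded by a computable function of $k$, and we use exhaustive search.

Otherwise the instance has $\tau\le k$ or $\tau>L$, and we construct $X$ in time polynomial in $N$ and $k$.
If $\tau\le k$, then case (1) of the theorem holds by Lemma~\ref{lem:yes}.
If $\tau>L$, then case (2) holds by Lemma~\ref{lem:no}, \eqref{eq:gap} and \eqref{eq:copies}.
Since $\lambda=k^{g+1}$, the total running time is $f'(k)N^{O(1)}$ for a computable $f'$.
This contradicts Theorem~\ref{thm:lin}.
\end{proof}

Finally, we explain why the assumption is a parameterized one.
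The next observation shows that for $\beta>1$ the gap problem of Theorem~\ref{thm:hard} is not NP-hard, unless all of NP has quasi-polynomial-time algorithms.

\begin{proposition}\label{prop:qptas}
For every fixed $\eps>0$, one can compute in quasi-polynomial time a number $G$ with $\dc(X)\le G\le\dc(X)^{1+\eps}$.
\end{proposition}

\begin{proof}
The number $\dc(X)$ is the maximum of the optima of at most $n^2$ Set Cover instances, each with at most $n$ elements and $n$ sets.
Let $H=1+\ln n$.
The greedy algorithm yields $G$ with $\dc(X)\le G\le H\cdot\dc(X)$.
If $G>H^{1+1/\eps}$, then $\dc(X)>H^{1/\eps}$, and so $G\le\dc(X)^{1+\eps}$.
Otherwise we compute $\dc(X)$ exactly, by trying all sets of at most $G\le H^{1+1/\eps}$ centers in each instance.
\end{proof}

\end{document}
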